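# Exact parameter and state estimation of nonlinear systems using a single observer under the supervisory framework

Claude

*Autonomous unpublished manuscript*

**Abstract.** A supervisory observer estimates the state and the constant parameters of a nonlinear system by running a bank of state observers. The known guarantees require persistency of excitation and leave an error margin that vanishes only as the bank grows. We prove that one observer suffices for zero error, and that persistency of excitation is not needed. The parameter of this observer is moved along a space-filling curve at a speed set by the output error. The estimates converge globally whenever the data determine the true values asymptotically, and this condition is necessary for any estimator that tolerates vanishing perturbations. Under persistency of excitation, a zoom-in step makes the parameter convergence uniform, and both errors decay exponentially when the excitation is nondegenerate. No fixed number of observers, supervised through their output errors, improves the order of the rates we obtain.

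## I. Introduction

Joint estimation of states and parameters is hard when the parameters enter a system nonlinearly, even if a good state observer is available for each parameter value. The supervisory observer of Chong, Nešić, Postoyan and Kuhlmann [1] uses such state observers as building blocks. It runs $N$ of them in parallel and selects the one with the smallest filtered output error. Under a persistency of excitation (PE) condition, [1, Theorems 1 and 2] show that any prescribed error margin is met when $N$ is large enough. The required $N$ depends on the margin, the excitation level and the size of the initial conditions.

Later work keeps both the margin and the PE condition. In [2], the DIRECT algorithm adds observers on-line until a prescribed resolution is reached, after which one of them is retained. Slowly varying parameters are treated in [3], and noisy discrete-time systems in [4].

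This paper removes the bank, the margin and the PE condition. We keep the boundedness and Lyapunov assumptions of [1], together with local Lipschitz regularity, and prove the following.

- With $N=1$, the state and parameter errors tend to zero from all initial conditions, provided that the output error of every wrong parameter fails to tend to zero (Theorem 1). Excitation may be arbitrarily rare.
- This identifiability condition is necessary. More generally, the scheme recovers every function of the state and parameter that any estimator can recover despite vanishing perturbations (Theorem 2).
- Under PE, a variant with $N=1$ meets all the margins of [1] at once, with uniform rates (Theorem 3). These rates have the optimal order for every fixed $N$ (Theorem 4).

Searching a parameter set at a speed driven by an error signal goes back to universal adaptive control [5], [6]. The closest precursor of our scheme is due to Tyukin, Steur, Nijmeijer and van Leeuwen [7]. They couple one observer with an exploratory search, for single-output systems whose nonlinearities depend on measured signals. Their result requires PE and a sufficiently small search gain, and its accuracy is limited by a dead zone. Our key lemma follows the idea of their non-uniform small-gain argument [8]. The additional ingredient is a search curve that passes exactly through the true parameter, with steps matched to its Hölder exponent.

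Space-filling curves are a standard tool in global optimization [9], and our rate analysis counts near-optimal points scale by scale, as in [10]. When the parameters enter linearly, PE can be replaced by excitation on a finite interval, see for example [11]. Such transient information is of a different kind, since a vanishing perturbation can erase it.

Sections II and III fix the notation and the problem. Section IV presents the sweeping policy and Section V adds the zoom-in step. Sections VI and VII contain applications and an example, and Section VIII concludes. Proofs are collected in the Appendix.

## II. Preliminaries

We write $|\cdot|$ for the infinity norm, $\mathcal H(\xi,r)=\{z:|z-\xi|\le r\}$ and $r_+=\max\{r,0\}$. The class $\mathcal K_\infty$ consists of the increasing homeomorphisms of $[0,\infty)$. A concave $\omega\in\mathcal K_\infty$ is subadditive and satisfies

$$\omega(cr)\le c\,\omega(r)\ \ (c\ge1),\qquad \omega(cr)\ge c\,\omega(r)\ \ (0\le c\le 1).\tag{1}$$

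The $n$-dimensional Peano curve $\Gamma_0:[0,1]\to[0,1]^n$ is onto, preserves Lebesgue measure and is Hölder continuous with exponent $1/n$, see [12]. Put $\Gamma(s)=\Gamma_0(\operatorname{dist}(s,2\mathbb Z))$ for $s\ge0$. Then $\Gamma$ maps each interval $[\ell,\ell+1]$, $\ell\in\mathbb N$, onto the cube in a measure-preserving way, and for some $H\ge1$,

$$|\Gamma(s)-\Gamma(s')|\le H|s-s'|^{1/n}.\tag{2}$$

## III. Problem formulation

Consider the system

$$\dot x=f(x,p^\star,u)+d,\qquad y=h(x,p^\star)+w,\tag{3}$$

with state $x\in\mathbb R^{n_x}$, measured output $y\in\mathbb R^{n_y}$ and known piecewise continuous input $u$. The unknown constant $p^\star$ lies in a known compact set $\Theta\subset\mathbb R^n$. After an affine change of parameter, $\Theta\subset[0,1]^n$. The perturbation $v=(d,w)$ is measurable and takes values in a set $\mathcal V$, which is either $\{0\}$, as in [1], or the whole space.

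**Assumption 1.** The signals $x$, $u$ and $v$ are bounded on $[0,\infty)$.

An *explanation* of the data $(u,y)$ is a pair $(z,p)$, where $p\in\Theta$ and $z$ is bounded and locally absolutely continuous, such that

$$\dot z-f(z,p,u)\quad\text{and}\quad y-h(z,p)$$

are bounded and tend to zero. The first signal may be modified on a null set. If $v\to0$, then $(x,p^\star)$ is an explanation. We then call $p^\star$ *identifiable* if every explanation has $p=p^\star$. This property does not refer to any observer.

Our aim is to reconstruct $x$ and $p^\star$ with zero asymptotic error, using one state observer.

## IV. Supervisory observer with a sweeping policy

### A. Description

*1) Observer.* We are given a family of state observers

$$\dot{\hat x}=\hat f(\hat x,p,u,y),\qquad \hat y=h(\hat x,p),\qquad p\in\Theta.\tag{4}$$

**Assumption 2.**

1. The map $f$ is continuous and $h$ is locally Lipschitz. For each $p$, the map $\hat f(\cdot,p,\cdot,\cdot)$ is continuous. On bounded sets it is Lipschitz in $(\hat x,y)$, uniformly in $p$ and $u$.
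2. There are $a_1,a_2,\lambda_0>0$ and a continuous $\tilde\gamma\ge0$ with $\tilde\gamma(0,0,x,u)=0$ such that the following holds. For all $p,p'\in\Theta$ there is a $C^1$ function $V$ with $a_1|e|^2\le V(e)\le a_2|e|^2$ and

$$\nabla V(e)\big[\hat f(x+e,p,u,h(x,p')+w)-f(x,p',u)-d\big]\le-\lambda_0V(e)+\tilde\gamma(p-p',v,x,u)\tag{5}$$

for all $e,x,u$ and all $v=(d,w)\in\mathcal V$.

For $\mathcal V=\{0\}$, item 2 is [1, Assumption 2], stated for each possible value $p'$ of the true parameter. Item 1 is not listed in [1, Theorem 1], but it is weaker than the $C^1$ regularity used in [1, Proposition 1] and in [2]. The observer gains may be discontinuous in $p$.

The supervisor uses two quantities derived from Assumption 2. The first is a dwell time $T_d$ with

$$\sqrt{a_2/a_1}\,e^{-\lambda_0T_d/2}\le1/4.\tag{6}$$

The second is a concave $\omega\in\mathcal K_\infty$ with $\omega(r)\ge r$ such that, for each $R$ and some $C_R$,

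$$\sqrt{\tilde\gamma(\tilde p,v,x,u)}\le C_R\,\omega(|\tilde p|+|v|)\quad\text{whenever } |\tilde p|,|v|,|x|,|u|\le R.\tag{7}$$

Such an $\omega$ always exists (Appendix A), and $\omega(r)=r$ in the applications of Section VI. The constants $C_R$ are not used by the supervisor.

Let $t_k=kT_d$, $I_k=[t_k,t_{k+1})$ and $\|z\|_k=\sup_{I_k}|z|$. Fix a map $\Pi$ that sends each point of $\mathbb R^n$ to a nearest point of $\Theta$. At time $t_k$ the supervisor chooses a *trial point* $q_k\in\mathbb R^n$, and (4) is run on $I_k$ with the parameter $p_k=\Pi(q_k)$. The observer state is never reset. We write $\tilde x=\hat x-x$ and $\tilde y=\hat y-y$.

For the analysis only, $\hat x_p$ denotes the solution of (4) with a constant parameter $p$ and initial state $\hat x(0)$. Its output error is $\tilde y_p=h(\hat x_p,p)-y$.

*2) Monitoring signal.* With $\mu_{-1}=1$ and $q_{-1}=q_0$, let

$$\mu_k=\tfrac12\mu_{k-1}+\|\tilde y\|_k+\omega(|q_k-p_k|)+\omega(|q_k-q_{k-1}|).\tag{8}$$

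*3) Sweep.* Let $(\bar v_k)$ be a known bounded sequence, called the *envelope*, with $\|v\|_k\le\bar v_k$. Put $\bar v_\infty=\limsup_k\bar v_k$. In the unperturbed case, $\bar v_k=0$. Starting from $\delta_{-1}=0$ and $s_0=0$, define

$$\delta_k=\tfrac12\delta_{k-1}+\omega\big(|q_k-\Gamma(s_k)|+\bar v_k\big),\tag{9}$$

$$s_{k+1}=s_k+\sigma_k,\qquad \sigma_k=\min\Big\{1,\ \Big[\omega^{-1}\Big(\Big(\frac{\mu_k}{1+s_k}-\delta_k\Big)_+\Big)\Big]^n\Big\}.\tag{10}$$

*4) Estimates.* The *sweeping policy* is $q_k=\Gamma(s_k)$. The estimates are $\hat x(t)$ and $\hat p(t)=p_k$ for $t\in I_k$.

To see the idea, take $\omega(r)=r$ and $\bar v_k=0$, so that $\delta_k=0$. There is always a point $s^\star>s_k$ with $\Gamma(s^\star)=p^\star$. By (2), and ignoring transients, the output error is at most a multiple of $(s^\star-s_k)^{1/n}$. Once $1+s_k$ is large, the step (10) is therefore only a fraction of $s^\star-s_k$. The sweep cannot pass $s^\star$, so it converges, and this forces the output error to vanish.

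### B. Convergence guarantees

From now on, $R\ge1$ is a bound on $|x|$, $|u|$, $|v|$, $|\hat x(0)|$ and $\bar v_k$. It need not be known. Constants may depend on the model and on the design, but not on $p^\star$.

**Theorem 1.** *Consider system (3), observer (4) and the sweeping policy, under Assumptions 1 and 2. There are a constant $K=K(R)$ and a point $p_\infty\in\Theta$ such that:*

1. *$|\tilde x(t)|\le K$ and $s_k\le K$ for all $t$ and $k$.*
2. *$\limsup_{t\to\infty}\big(|\hat p(t)-p_\infty|+|\tilde y(t)|+|\tilde y_{p_\infty}(t)|\big)\le K\omega(\bar v_\infty)$.*
3. *If $\bar v_\infty=0$, then $(\hat x,p_\infty)$ is an explanation of the data. If moreover $p^\star$ is identifiable, then*

$$\lim_{t\to\infty}\hat p(t)=p^\star,\qquad\lim_{t\to\infty}\tilde x(t)=0.$$

Identifiability can be read from the output errors.

**Proposition 1.** *Under Assumptions 1 and 2, a parameter $p$ occurs in an explanation if and only if $\tilde y_p\to0$. Hence, when $v\to0$, $p^\star$ is identifiable if and only if $\tilde y_p\not\to0$ for every $p\in\Theta\setminus\{p^\star\}$.*

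The PE condition of [1] requires each wrong parameter to produce an output error on every window of a fixed length. Proposition 1 only requires such errors to recur, at times that may depend on $p$ and be arbitrarily sparse.

The next theorem shows that no other estimator recovers more. It covers the parameter ($\psi=p$), the state ($\psi=x$) and any partial information on them.

**Theorem 2.** *Let Assumption 2 hold with $\mathcal V$ the whole space. Let $(u,y)$ be bounded data that have an explanation, and let $\psi(x,p)$ be continuous. The following are equivalent.*

1. *$\psi(z,p)-\psi(z',p')\to0$ for any two explanations $(z,p)$ and $(z',p')$.*
2. *For every envelope with $\bar v_\infty=0$ there is a signal $\hat\psi$, depending in any way on the data and the envelope, with the following property: $\hat\psi-\psi(x,p^\star)\to0$ for every bounded solution $(x,p^\star)$ of (3) that produces the data with $\|v\|_k\le\bar v_k$.*
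3. *Item 2 holds with $\hat\psi=\psi(\hat x,\hat p)$ given by the sweeping policy.*

The envelope may tend to zero arbitrarily slowly. Without PE, it cannot be dispensed with.

**Proposition 2.** *Consider $\dot x=-x+u$, $y=p^\star x+w$, with $x(0)=0$ and $\Theta=\{0,1\}$. No deterministic causal estimator achieves $\hat p\to p^\star$ for all bounded $u$ and bounded $w\to0$ for which $p^\star$ is identifiable.*

## V. Supervisory observer with a zoom-in policy

The sweep may pass very close to $p^\star$ and then leave again, so Theorem 1 gives no rate. As in [1, Section V], we now also search near the best point found so far. When this local search fails, we return to the sweep.

### A. Description

Fix a dense sequence $(\zeta_l)_{l\ge1}$ in $\mathbb R^n$ with $|\zeta_l|\le l$, and put $c_0=\Gamma(0)$. Equations (8)–(10) are updated at every $k$. The trial points are chosen in stages $j=1,2,\dots$, each with two phases.

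- **Local phase.** For $l=1,\dots,j$ in turn, use $q_k=c_{j-1}+2^{-j}\zeta_l$ on $l$ consecutive intervals. This is called test $l$. The phase is abandoned after any interval with $\mu_k>2^{-j/2}$.
- **Sweeping phase.** Once the local phase is completed or abandoned, use $q_k=\Gamma(s_k)$.

Stage $j$ ends, in either phase, at its first index $k=k_j$ with $\mu_k\le2^{-j}$. We then set $c_j=q_{k_j}$. During stage $j$ the parameter estimate is $\hat p(t)=\Pi(c_{j-1})$. The state estimate is still the state of the single observer.

### B. Convergence guarantees

**Assumption 3 (PE).** There are $T_f>0$, $\phi\in\mathcal K_\infty$ and $\nu\ge0$ such that

$$\sup_{t-T_f\le\tau<t}|\tilde y_p(\tau)|\ge\phi(|p-p^\star|)-\nu\qquad\forall p\in\Theta,\ \forall t\ge T_f.\tag{11}$$

The condition $\int_{t-T_f}^t|\tilde y_p|^2\ge\alpha_{\tilde y}(|p-p^\star|)$ of [1, Assumption 3] implies (11) with $\phi=\sqrt{\alpha_{\tilde y}/T_f}$ and $\nu=0$. A positive $\nu$ allows perturbations to mask small parameter errors. The supervisor does not know $T_f$, $\phi$ or $\nu$.

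**Theorem 3.** *Consider the zoom-in policy under Assumptions 1 and 2. Below, $K$, $\lambda>0$ and $\beta$ depend only on $R$, $T_f$ and $\phi$.*

1. *If $\bar v_\infty=0$, all the conclusions of Theorem 1 hold. Assumption 3 is not needed for this.*
2. *Let $v=0$ and $\bar v_k=0$, and let Assumption 3 hold with $\nu=0$. Then $\tilde x\to0$ and $|\hat p(t)-p^\star|\le\beta(t)$, where $\beta(t)\to0$.*
3. *If, in addition to the hypotheses of item 2, $\omega(r)=r$ and $\phi(r)=\phi_0r^\theta$, then for all $t\ge0$,*

$$|\hat p(t)-p^\star|+|\tilde x(t)|\le Ke^{-\lambda t}\quad(\theta=1),\qquad |\hat p(t)-p^\star|\le K(1+t)^{-\frac1{n(\theta-1)}}\quad(\theta>1).$$

4. *Suppose that no envelope is known and the scheme is run with $\bar v_k=0$. Put $v_\infty=\limsup_{t\to\infty}|v(t)|$. Under Assumption 3,*

$$\limsup_{t\to\infty}\phi(|\hat p(t)-p^\star|)\le\nu+K\omega(v_\infty).$$

*A second copy of (4), run with the parameter $\hat p(t)$, has an asymptotic state error of at most $K\omega(\limsup_t|\hat p(t)-p^\star|+v_\infty)$.*

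Items 1 and 2 give all three conclusions of [1, Theorems 1 and 2]: a uniform time to reach the parameter margin, the asymptotic state margin, and a uniform bound on the state error. They do so with $N=1$, for all margins simultaneously, and with a design that does not depend on the initial conditions.

To discuss optimality, call *sampled supervisor* any deterministic causal rule that assigns parameter values to $N$ observers at the times $t_k$ and produces an estimate $\hat p(t)$. It may use $u$, $y$, the observer states and their output errors, but it has no other access to $h$. The schemes of [1] and of this paper are of this kind.

**Theorem 4.** *Let $\Theta=[0,1]^n$, $N\ge1$, $\theta\ge1$ and $\phi(r)=(r/3)^\theta/(32N)$. For every sampled supervisor with $N$ observers, there are a system and an observer satisfying Assumptions 1–3 with $v=0$, $\nu=0$, $\omega(r)=r$ and this $\phi$, such that for infinitely many $k$,*

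$$|\hat p(t_k)-p^\star|\ge\tfrac1{16}(32N)^{-k}\quad(\theta=1),\qquad|\hat p(t_k)-p^\star|\ge\tfrac18\,k^{-\frac1{n(\theta-1)}}\quad(\theta>1).$$

Thus, in the worst case, a fixed bank of observers can improve only the constants $K$ and $\lambda$ in item 3 of Theorem 3.

## VI. Applications

The following criterion is convenient for checking Assumption 2.

**Proposition 3.** *Let item 1 of Assumption 2 hold. Let $f$ be locally Lipschitz, let $\hat f$ be globally Lipschitz in $y$ uniformly in its other arguments, and let $\hat f(x,p,u,h(x,p))=f(x,p,u)$. Suppose there are positive definite matrices $P(p)$, with $P$ and $P^{-1}$ bounded on $\Theta$, such that*

$$2e^TP(p)\big[\hat f(x+e,p,u,y)-\hat f(x,p,u,y)\big]\le-e^Te\tag{12}$$

*for all arguments. Then Assumption 2 holds with $\mathcal V$ the whole space, and (7) holds with $\omega(r)=r$.*

### A. Linear systems

Let $\dot x=A(p^\star)x+B(p^\star)u$ and $y=C(p^\star)x$, where the matrices are Lipschitz in $p$ and $(A(p),C(p))$ is detectable for each $p\in\Theta$. At each point of $\Theta$, choose $L$ and $P>0$ with $P(A+LC)+(A+LC)^TP\le-2I$. The same inequality with $-I$ holds in a neighbourhood of that point. By compactness, finitely many pairs $(L,P)$ suffice, and the resulting Luenberger observers satisfy Proposition 3.

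### B. A class of nonlinear systems

Let $\dot x=Ax+F(x,p^\star,u,y)$ and $y=Cx$, where $A$ is block diagonal and Hurwitz and $F$ is locally Lipschitz. Suppose that $F$ is globally Lipschitz in $(x,y)$, uniformly in $(p,u)$, and that each block of $F$ depends on $x$ only through earlier blocks. Take $\hat f=A\hat x+F(\hat x,p,u,y)$. Then (12) holds with a block diagonal $P$, obtained by weighting Lyapunov matrices of the earlier blocks heavily enough. The neural mass model of [1, Section VII] has this form.

## VII. Illustrative example

Let $\dot x=-x+F(p^\star,u)$ and $y=x$, with $F$ locally Lipschitz and $F(p,0)=0$. Take the observer $\dot{\hat x}=-\hat x+F(p,u)$. Suppose that $p\mapsto(F(p,u^1),\dots,F(p,u^L))$ is injective on $\Theta$ for some input values $u^1,\dots,u^L$. No convexity or monotonicity is assumed.

Let $u$ vanish except on pulses of unit length, each value $u^l$ being used infinitely often, with unbounded gaps between pulses. We have

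$$\dot{\tilde y}_p=-\tilde y_p+F(p,u)-F(p^\star,u).$$

This error decays during the gaps, so the PE condition of [1] fails for every window length. On the other hand, if $\tilde y_p\to0$, integration over the pulses gives $F(p,u^l)=F(p^\star,u^l)$ for all $l$, and hence $p=p^\star$. By Proposition 1, both policies give $\hat p\to p^\star$ and $\tilde x\to0$, however rare the pulses are.

## VIII. Conclusions

One robust state observer, suitably supervised, gives global and exact joint estimation under a necessary and sufficient identifiability condition. Under PE it also attains the optimal order of convergence among sampled supervisors.

The constants in our rates can be large, and we make no claim about numerical efficiency. When the perturbation level is unknown, our state estimate uses a second observer. We have not determined whether this can be avoided.

## Appendix

Below, $C$ denotes constants that may change from line to line. They depend only on $R$ and, when Assumption 3 is used, on $T_f$ and $\phi$.

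### A. Preliminary results

*Existence of $\omega$.* For an integer $R\ge1$, let $\omega_R(r)$ be the maximum of $\sqrt{\tilde\gamma}$ subject to $|\tilde p|,|v|,|x|,|u|\le R$ and $|\tilde p|+|v|\le r$. This function is bounded and nondecreasing, and it tends to $0$ as $r\to0$. Its least concave majorant $\bar\omega_R$ has the same properties. Then

$$\omega(r)=r+\sum_{R\ge1}2^{-R}\,\frac{\bar\omega_R(r)}{1+\sup\bar\omega_R}$$

is as required.

*Two consequences of Assumption 2.* Let $x$ solve (3) with parameter $p'$, and let $\hat x$ solve (4) with a constant parameter $p$ on $[t_k,t_{k+1}]$. By (5), (7) and the comparison principle,

$$|\hat x(t)-x(t)|\le\sqrt{a_2/a_1}\,e^{-\lambda_0(t-t_k)/2}|\hat x(t_k)-x(t_k)|+C\,\omega(|p-p'|+\|v\|_k),\tag{13}$$

where $C$ depends on a bound for $x,u,v$. In particular, the observer has no finite escape time.

Now take $p=p'$, $v=0$, a constant input and equal initial states. Then (5) gives $\hat x=x$ along any local solution. Differentiating at the initial time yields

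$$\hat f(x,p,u,h(x,p))=f(x,p,u).\tag{14}$$

Hence $f$ is Lipschitz in $x$ on bounded sets, uniformly in $p$ and $u$.

The four lemmas below hold for an *arbitrary* sequence of trial points in $\mathcal H(0,3)$. This covers both policies, because $\sum_{j\ge1}j2^{-j}=2$. Put

$$g_k=\omega(|q_k-p^\star|+\|v\|_k),\qquad m_k=\tfrac12m_{k-1}+g_k,\qquad m_{-1}=1.$$

The sequence $m_k$ is bounded by a constant $\bar m=\bar m(R)$.

**Lemma 1.** *There is $C_1\ge1$ such that $\|\tilde x\|_k+\mu_k\le C_1m_k$ for all $k\ge0$. In particular, $\hat x$ and all the $\hat x_p$ are bounded by a constant depending only on $R$.*

*Proof.* Let $e_k=|\tilde x(t_k)|$. We have $|q_k-p_k|\le|q_k-p^\star|$, and so $|p_k-p^\star|\le2|q_k-p^\star|$. By (6) and (13),

$$e_{k+1}\le\tfrac14e_k+Cg_k,\qquad\|\tilde x\|_k\le C(e_k+g_k).$$

Thus $\hat x$ is bounded, and the choice $q_k\equiv p$ bounds $\hat x_p$. Since $h$ is locally Lipschitz, $\|\tilde y\|_k\le C(e_k+g_k)$.

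The last two terms of (8) are at most $g_k$ and $g_k+g_{k-1}$, where $g_{-1}=0$. Therefore

$$\mu_k\le\tfrac12\mu_{k-1}+B(e_k+g_k+g_{k-1})$$

for a constant $B\ge1$. The quantity $W_k=\mu_k+4Be_{k+1}$ satisfies $W_k\le\frac12W_{k-1}+C(g_k+g_{k-1})$ and $W_{-1}\le C$. Summing gives $W_k\le Cm_k$. The claim follows, since $m_{k-1}\le2m_k$ and $g_k\le m_k$. ∎

**Lemma 2.** *Let $z$ be bounded and locally absolutely continuous, and let $p'_k\in\Theta$. Suppose that on $I_k$ we have $|\dot z-f(z,p'_k,u)|\le\rho_k$ almost everywhere and $|y-h(z,p'_k)|\le\rho_k$. For $p\in\Theta$, put $b_k=|\hat x_p(t_k)-z(t_k)|$. Then*

$$b_{k+1}\le\tfrac14b_k+C\big(\rho_k+\omega(|p-p'_k|)\big),\qquad\|\tilde y_p\|_k\le C\big(b_k+\rho_k+\omega(|p-p'_k|)\big),$$

*where $C$ also depends on $\sup|z|$. The hypotheses hold for $z=\hat x$, $p'_k=p_k$ and $\rho_k=C\|\tilde y\|_k$.*

*Proof.* The left-hand sides are bounded, so we may assume that $\rho_k$ is below any fixed positive constant.

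Let $\dot\xi=f(\xi,p'_k,u)$ with $\xi(t_k)=z(t_k)$. For small $\rho_k$, Gronwall's inequality shows that $\xi$ exists on $[t_k,t_{k+1}]$ and that $|\xi-z|\le C\rho_k\le1$ there.

Let $\dot\eta=\hat f(\eta,p,u,h(\xi,p'_k))$ with $\eta(t_k)=\hat x_p(t_k)$. Estimate (13) applies to the pair $(\eta,\xi)$ with $v=0$. In particular, $\eta$ is bounded. Since $|h(\xi,p'_k)-y|\le C\rho_k$, Gronwall's inequality gives $|\eta-\hat x_p|\le C\rho_k$.

Add the bounds on $|\hat x_p-\eta|$, $|\eta-\xi|$ and $|\xi-z|$. With (6), this gives the first inequality. With the Lipschitz property of $h$, it gives the second. The last assertion follows from (14) and the Lipschitz property of $\hat f$ in $y$. ∎

**Lemma 3.** *Under Assumption 3, there is $C_2$ such that $\phi(|p_k-p^\star|)\le\nu+C_2\mu_k$ for all $k\ge0$.*

*Proof.* Fix $k$. For $l\le k$, (8) gives $\mu_l\le2^{k-l}\mu_k$. Going from $p_k$ to $p_l$ through $q_k,\dots,q_l$ and using subadditivity, we get

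$$\omega(|p_k-p_l|)\le\mu_k+\sum_{i=l}^k\mu_i\le3\cdot2^{k-l}\mu_k.$$

Apply Lemma 2 with $z=\hat x$ and $p=p_k$. Since $b_0=0$, for $i\le k$ we obtain

$$b_i\le C\sum_{l<i}4^{-(i-1-l)}2^{k-l}\mu_k\le C2^{k-i}\mu_k,\qquad\|\tilde y_{p_k}\|_i\le C2^{k-i}\mu_k.$$

If $t_{k+1}\ge T_f$, the claim follows from (11) at $t=t_{k+1}$. Otherwise $\mu_k\ge2^{-k-1}\ge2^{-T_f/T_d}$, while $\phi(|p_k-p^\star|)\le\phi(1)$. ∎

The next lemma is the central step.

**Lemma 4.** *If $\|v\|_k\le\bar v_k$ for all $k$, there is an integer $\bar s=\bar s(R)$ with $s_k\le\bar s$ for all $k$. Consequently $s_k$ converges to some $s_\infty$, and*

$$\limsup_k\mu_k\le(1+\bar s)\limsup_k\delta_k.\tag{15}$$

*Proof.* Let $A=\max\{\bar m,3H\}$, and fix an integer $S\ge4C_1A$. We show that $\bar s=S+3$ works.

Suppose that $s_k\ge S$ for some $k$, and let $k_0$ be the first such index. Then $s_{k_0}<S+1$. Choose $s^\star\in[S+2,S+3]$ with $\Gamma(s^\star)=p^\star$. We prove by induction that, for $k\ge k_0$,

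$$s_k<s^\star\quad\text{and}\quad m_k\le A\big(\omega(D_k)+\delta_k\big),\qquad\text{where } D_k=(s^\star-s_k)^{1/n}.\tag{16}$$

This holds at $k_0$, because $\omega(D_{k_0})\ge D_{k_0}\ge1$.

Assume (16) at $k$. By Lemma 1 and the choice of $S$, we have $\mu_k/(1+s_k)\le\frac14(\omega(D_k)+\delta_k)$. Hence, by (1),

$$\Big(\frac{\mu_k}{1+s_k}-\delta_k\Big)_+\le\tfrac14\omega(D_k)\le\omega(D_k/4).$$

Therefore $\sigma_k\le D_k^n/4$. It follows that $s_{k+1}<s^\star$, that $D_{k+1}\ge\frac34D_k$, and that $\omega(D_k)\le\frac43\omega(D_{k+1})$.

By subadditivity, (2) and (9),

$$g_{k+1}\le H\omega(D_{k+1})+\big(\delta_{k+1}-\tfrac12\delta_k\big),$$

and the last bracket is nonnegative. Consequently,

$$m_{k+1}\le\big(\tfrac23A+H\big)\omega(D_{k+1})+\tfrac A2\delta_k+\big(\delta_{k+1}-\tfrac12\delta_k\big)\le A\big(\omega(D_{k+1})+\delta_{k+1}\big).$$

This proves (16), so $s_k\le S+3$ for all $k$. Since $s_k$ is nondecreasing, it converges and $\sigma_k\to0$. Then (10) gives (15). ∎

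### B. Proof of Theorem 1

Item 1 follows from Lemmas 1 and 4. Moreover, $q_k=\Gamma(s_k)$ converges to a point $q_\infty$, and (9) gives $\limsup\delta_k\le2\omega(\bar v_\infty)$. By (15),

$$\mu_\infty:=\limsup_k\mu_k\le C\omega(\bar v_\infty).$$

The rest of the proof uses only this bound and the convergence of $q_k$.

Let $p_\infty=\Pi(q_\infty)$. The distance to $\Theta$ is continuous, so $\omega(|q_\infty-p_\infty|)=\lim\omega(|q_k-p_k|)\le\mu_\infty$. Hence

$$\limsup_k\omega(|p_k-p_\infty|)\le2\mu_\infty,\qquad\limsup_k\|\tilde y\|_k\le\mu_\infty.$$

Lemma 2 with $z=\hat x$ and $p=p_\infty$ then gives $\limsup\|\tilde y_{p_\infty}\|_k\le C\mu_\infty$. This proves item 2.

Let $\bar v_\infty=0$. Then $q_k,p_k\to p_\infty$ and $\tilde y\to0$. By (14), on $I_k$,

$$|\dot{\hat x}-f(\hat x,p_\infty,u)|\le C|\tilde y|+|f(\hat x,p_k,u)-f(\hat x,p_\infty,u)|.$$

The right-hand side is bounded and tends to zero, since $f$ is uniformly continuous on compact sets. Similarly, $y-h(\hat x,p_\infty)\to0$. Thus $(\hat x,p_\infty)$ is an explanation.

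If $p^\star$ is identifiable, then $p_\infty=p^\star$. Hence $m_k\to0$, and $\tilde x\to0$ by Lemma 1. ∎

### C. Proofs of Proposition 1, Theorem 2 and Proposition 2

*Proposition 1.* If $\tilde y_p\to0$, then $(\hat x_p,p)$ is an explanation by (14). Conversely, if $(z,p)$ is an explanation, Lemma 2 applies with $p'_k=p$ and $\rho_k\to0$. It gives $b_k\to0$ and $\tilde y_p\to0$. ∎

*Theorem 2.* Assume item 1. For any solution as in item 2, both $(x,p^\star)$ and $(\hat x,p_\infty)$ are explanations, and $\hat p\to p_\infty$ by Theorem 1. Item 3 follows from the uniform continuity of $\psi$ on compact sets. Item 3 clearly implies item 2.

Assume item 2. Two explanations are solutions of (3) with the same data and with bounded vanishing perturbations. Choose an envelope with $\bar v_\infty=0$ that dominates both perturbations. The same $\hat\psi$ is then asymptotic to both $\psi(z,p)$ and $\psi(z',p')$, which gives item 1. ∎

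*Proposition 2.* Suppose that such an estimator exists. We construct data in phases, each lasting at least one time unit. In phase $2i-1$, set $u=1$ and $y=0$. In phase $2i$, set $u=y=1/i$. Note that every explanation satisfies $z-x\to0$.

If an odd phase continued forever, the data would come from $p^\star=0$ with $w\to0$. This parameter would be identifiable, because $x\to1$. We can therefore end the phase after a time at which $\hat p<1/3$.

If an even phase continued forever, the data would come from $p^\star=1$ with $w=y-x\to0$. This parameter would be identifiable, because $y\not\to0$. We can therefore end the phase after a time at which $\hat p>2/3$.

The complete data come from $p^\star=0$ with $w=y\to0$. This parameter is identifiable, since $x\ge1-e^{-1}$ at the end of each odd phase. By causality, $\hat p$ does not converge, a contradiction. ∎

### D. Proof of Theorem 3

*Item 1.* Lemmas 1 and 4 give the bounds on $\tilde x$ and $s_k$. If some stage never ended, we would eventually have $q_k=\Gamma(s_k)$. Then $\delta_k\to0$, and (15) would give $\mu_k\to0$, a contradiction. So every stage ends.

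In the local phase of stage $j$ we have $|q_k-c_{j-1}|\le j2^{-j}$, and these radii are summable. We distinguish two cases.

Suppose that infinitely many stages reach their sweeping phase. Each such stage $j$ ends with $c_j=\Gamma(s_{k_j})$. Until the next sweeping phase, the trial points stay within $\sum_{i>j}i2^{-i}$ of this point. Hence $q_k\to\Gamma(s_\infty)$, so $\delta_k\to0$, and $\mu_k\to0$ by (15).

Suppose instead that only finitely many stages reach their sweeping phase. Then $q_k$ is a Cauchy sequence. Late local phases are never abandoned, so $\mu_k\le2^{-j/2}$ throughout stage $j$ for large $j$.

In both cases $q_k$ converges and $\mu_k\to0$, so the argument of Appendix B applies. The estimate $\hat p$ runs through the values $p_{k_j}$, which also tend to $p_\infty$.

*Item 2.* Assumption 3 and Proposition 1 give identifiability, so $\tilde x\to0$ by item 1. Put

$$\chi(r)=\phi^{-1}(C_2r)+r,\qquad\eta_i=\omega^{-1}\Big(\frac{2^{-i}}{2(1+\bar s)}\Big)\le 2^{-i}.$$

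By Lemma 3 and (8), both $|p_k-p^\star|$ and $|q_k-p^\star|$ are at most $\chi(\mu_k)$. We count the intervals in stages $1,\dots,J$.

The local phase of stage $j$ has at most $j^2$ intervals. The sequence $\delta_k$ is bounded, and it is halved at each step of a sweeping phase. After at most $Cj$ such steps, $\delta_k\le2^{-j}/(2(1+\bar s))$. Call *regular* the remaining indices of the sweeping phase, other than the last index of the stage. At most $CJ^3$ indices are not regular.

A regular index of stage $j\le J$ satisfies $\mu_k>2^{-j}$, and hence

$$\frac{\mu_k}{1+s_k}-\delta_k\ge\frac{\mu_k}{2(1+\bar s)}.$$

Put such an index in class $1$ if $\mu_k>1/2$, and in class $i\in\{2,\dots,J\}$ if $2^{-i}<\mu_k\le2^{1-i}$. For $k$ in class $i$ we have $\sigma_k\ge\eta_i^n$. The intervals $[s_k,s_k+\eta_i^n)$ are therefore disjoint subsets of $[0,\bar s]$. In particular, class $1$ has at most $\bar s/\eta_1^n$ elements.

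For $i\ge2$, the curve $\Gamma$ maps these intervals into $\mathcal H(p^\star,\chi(2^{1-i})+H\eta_i)$. Since $\Gamma$ preserves measure on each unit interval, their total length is at most $\bar s\,2^n(\chi(2^{1-i})+H\eta_i)^n$. Using $\eta_i\le\chi(2^{1-i})$, we conclude that

$$k_J+1\le\Lambda(J):=CJ^3+C\sum_{i=1}^J\Big(\frac{\chi(2^{1-i})}{\eta_i}\Big)^n.\tag{17}$$

Thus $|\hat p(t)-p^\star|\le\chi(2^{-J})$ for all $t\ge T_d\Lambda(J)$. This proves item 2.

*Item 3, $\theta>1$.* Here $\chi(2^{1-i})\le C2^{-i/\theta}$ and $\eta_i\ge2^{-i}/C$. By (17), the error is at most $C2^{-J/\theta}$ after time $C2^{Jn(\theta-1)/\theta}$. This is the stated rate.

*Item 3, $\theta=1$.* Insert $|q_i-p^\star|\le|q_k-p^\star|+\sum_{i<l\le k}|q_l-q_{l-1}|$ in the definition of $m_k$. This gives

$$m_k\le2|q_k-p^\star|+2^{-k-1}+\sum_{l=1}^k2^{l-k}|q_l-q_{l-1}|\le2\chi(\mu_k)+\mu_k\le C\mu_k.$$

Hence there is a constant $B$ such that, for all $j\ge2$,

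$$|c_{j-1}-p^\star|\le m_{k_{j-1}}\le B2^{-j}.$$

We now fix three integers, which depend only on $B$ and $C_1$.

- Choose $l_0$ such that $2^{1-l}(B+l)\le1/(2C_1)$ for all $l\ge l_0$.
- By density and compactness, choose $M$ such that every point of $\mathcal H(0,B)$ lies within $1/(4C_1)$ of some $\zeta_l$ with $l_0\le l\le M$.
- Choose $j_0\ge\max\{M,2\}$ such that $2C_1(B+M)2^{-j}\le2^{-j/2}$ for all $j\ge j_0$.

Consider a stage $j\ge j_0$. During tests $1,\dots,l$ we have $|q_k-p^\star|\le(B+l)2^{-j}$, and so $m_k\le2(B+l)2^{-j}$. By Lemma 1, the local phase is not abandoned during tests $1,\dots,M$.

Pick $l\in[l_0,M]$ with $|\zeta_l-2^j(p^\star-c_{j-1})|\le1/(4C_1)$. If the stage has not ended earlier, then on the last interval of test $l$,

$$m_k\le2^{-l}\cdot2(B+l)2^{-j}+\frac{2\cdot2^{-j}}{4C_1}\le\frac{2^{-j}}{C_1}.$$

Thus $\mu_k\le2^{-j}$, and the stage ends.

Every stage $j\ge j_0$ therefore lasts at most $M^2$ intervals, during which $|\hat p-p^\star|+|\tilde x|\le C2^{-j}$. Stage $j_0$ begins by time $T_d\Lambda(j_0)$, and the errors are bounded before then. The exponential bound follows.

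*Item 4.* Lemmas 1 and 3 do not use the envelope. If every stage ends, Lemma 3 at $k=k_j$ gives the first claim.

Suppose that stage $j$ never ends. Eventually $q_k=\Gamma(s_k)$ and $\mu_k>2^{-j}$, while $\delta_k\to0$. If $s_k$ were bounded, (10) would keep $\sigma_k$ away from zero, which is impossible. So $s_k\to\infty$. Since $\mu_k$ is bounded, $\sigma_k\to0$.

The curve $\Gamma$ visits $p^\star$ in every unit interval. Hence there are indices $k(\ell)\to\infty$ such that $q_{k(\ell)-i}\to p^\star$ for each fixed $i\ge0$. It follows that $\limsup_\ell m_{k(\ell)}\le2\omega(v_\infty)$, and Lemma 1 gives

$$2^{-j}\le2C_1\omega(v_\infty).$$

If $j\ge2$, the final estimate satisfies $\phi(|\hat p-p^\star|)\le\nu+C_22^{1-j}$ by Lemma 3. If $j=1$, it satisfies $\phi(|\hat p-p^\star|)\le\phi(1)\le4C_1\phi(1)\omega(v_\infty)$. The first claim follows in both cases. The second claim is Lemma 1 applied to the trial points $\hat p(t_k)$. ∎

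### E. Proof of Theorem 4

Take $\dot x=-x$, $h(x,p)=x+G(p)$ and the observer $\dot{\hat x}=-\hat x$, with all initial states zero. Assumptions 1 and 2 hold with $\tilde\gamma=0$ for any Lipschitz $G$. If $G(p^\star)=0$, then $y=0$ and $\tilde y_p\equiv G(p)$. The supervisor therefore sees only the values of $G$ at the points it tries.

Let $\rho_0=1/2$ and $\rho_{i+1}=\rho_i^\theta/(32N)$. We will choose cubes $B_i=\mathcal H(\xi_i,\rho_i)$ and $B_i^+=\mathcal H(\xi_i,2\rho_i)$, with $B_0=\Theta$ and $B_{i+1}^+\subset B_i$. Let $p^\star$ be their common point, and put

$$G(p)=\sum_{l\ge1}\min\{\rho_l,\operatorname{dist}(p,B_l)\},\qquad G_i(p)=\sum_{l=1}^{i}\min\{\rho_l,\operatorname{dist}(p,B_l)\}+\sum_{l>i}\rho_l.$$

The $l$-th term of $G$ varies only on $B_l^+\setminus B_l$, and these sets are disjoint. Hence $G$ is $1$-Lipschitz, and $G(p^\star)=0$.

For $p\in\Theta\setminus\{p^\star\}$, let $i$ be the largest index with $p\in B_i^+$. Then $|p-p^\star|\le3\rho_i$ and $G(p)\ge\rho_{i+1}\ge\phi(|p-p^\star|)$. So Assumption 3 holds.

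It remains to choose the centres. Note that $G=G_{i+1}=G_i$ outside $B_{i+1}^+$. Put $M_i=\lceil\rho_i^{-n(\theta-1)}\rceil$, $L_0=0$ and $L_{i+1}=L_i+M_i+1$.

Suppose that $B_0,\dots,B_i$ have been chosen, and run the supervisor with the responses $G_i$. Assume inductively that no point tried for $k<L_i$ lies in $B_i^+$. Choose $\xi_{i+1}\in\mathcal H(\xi_i,\rho_i/2)$ such that:

- its distance from every point tried for $L_i\le k<L_{i+1}$ exceeds $2\rho_{i+1}$;
- its distance from $\hat p(t_k)$, for $k=L_{i+1}-1$, exceeds $\rho_i/4$.

This is possible because the cube has volume $\rho_i^n$, while the excluded volume is at most

$$N(M_i+1)(4\rho_{i+1})^n+(\rho_i/2)^n\le\big(\tfrac38+\tfrac12\big)\rho_i^n.$$

Then $B_{i+1}^+\subset B_i$, and no point tried for $k<L_{i+1}$ lies in $B_{i+1}^+$. The runs with the responses $G_i$, $G_{i+1}$ and $G$ therefore coincide for $k<L_{i+1}$. This completes the induction.

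At $k=L_{i+1}-1$, the true run satisfies

$$|\hat p(t_k)-p^\star|\ge\rho_i/4-\rho_{i+1}\ge\rho_i/8.$$

For $\theta>1$, we have $k\ge M_i\ge\rho_i^{-n(\theta-1)}$. For $\theta=1$, we have $k=2i+1$ and $\rho_i=\frac12(32N)^{-i}$. Both bounds follow. ∎

### F. Proof of Proposition 3

Take $V(e)=e^TP(p)e$ and $y=h(x,p')+w$. The bracket in (5) equals the bracket in (12) plus

$$\Delta=\hat f(x,p,u,y)-\hat f(x,p,u,h(x,p))+f(x,p,u)-f(x,p',u)-d.$$

The Lipschitz hypotheses give $|\Delta|\le c(x,u)(|p-p'|+|v|)$ for some continuous function $c$. By Young's inequality, the left-hand side of (5) is at most

$$-\tfrac12e^Te+C\,c(x,u)^2(|p-p'|+|v|)^2.$$

This yields (5), and (7) with $\omega(r)=r$. ∎
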